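\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{assum}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theo}{Theorem}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\LARGE\bf Almost Global Visual Servoing for Unknown Scenes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless and Lipschitz visual servoing law, computed from the current and reference bearings of point features, is proposed. It needs no depth, no model, no compass, and no knowledge of whether the scene is planar. Existing guarantees in this setting are either local or conditional on an unambiguous reconstruction of the pose. The proposed law is almost globally asymptotically stabilizing for every scene, provided that the points of the reference image do not lie on a cubic curve. The position and attitude errors decrease monotonically, the convergence is exponential for generic scenes, and wrong matches are tolerated at the cost of five extra generic points each. The proof rests on a hemisphere property of the relative poses that are compatible with two views. Ten generic points are thus enough, and no smaller number guarantees a strictly decreasing distance to the goal.
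\end{abstract}

\section{Introduction}

A convenient way to specify the goal pose of a robot is to record the image that its camera sees there. Visual servoing then computes the velocity of the camera from this reference image and from the current one \cite{ch06}. The classical image-based laws need estimates of the depths of the observed points. Even with exact depths they have undesired stable equilibria, which were exhibited in \cite{cha98} and computed exhaustively for several configurations in \cite{col24}.

Large domains of convergence have been obtained by giving the controller more information. This may be the geometry of the target \cite{cwk02}, a compass \cite{td14}, or the pose error itself, as in the hybrid laws recently certified in \cite{hafez26}. Another possibility is to reconstruct the rotation and the direction of translation from the two images \cite{mcb99,brs99,to00,csha11}. Global or almost global convergence follows as long as the reconstruction is correct. However, the essential matrix degenerates at the goal, and for scenes lying on a plane or on certain quadrics several poses explain the same two images exactly \cite{neg90,may93,bra21}. No estimator based on these two images can then be right for all scenes.

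This paper concerns laws that do not assume a correct reconstruction. For targets known to be planar, local stability is proved in \cite{bm06}. Nonlocal results for such targets use a switch between the decompositions of the homography \cite{mv07}, or partial knowledge of the orientation of the plane \cite{pmm17}. The laws of \cite{sm12,smm20} apply to objects of any shape, but their stability theorems are local. For a robot on the ground plane, \cite{lb09} selects by vote directions that approach the goal, and tolerates wrong matches. To our knowledge, it has remained open whether a single continuous function of the two images can stabilize the six degrees of freedom of a camera almost globally, whatever the scene.

We answer this question positively, under a rank condition that can be checked on the reference image. The main step is geometric (Proposition~\ref{pr:hemi}). Although the direction of the goal may be ambiguous, all its possible values lie in one open hemisphere, so that some motion approaches the goal under every interpretation of the images. A weighted average of such motions gives almost global stability (Theorem~\ref{th:main}), with an exponential rate for generic scenes (Theorem~\ref{th:exp}). The hemisphere property holds for ten generic points and fails on an open set of images of nine points (Theorem~\ref{th:nine}).

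\section{Preliminary Material}

\subsection{Notation}
\noindent$\bullet\,$ The standard basis vectors of $\RR^3$ are $e_1,e_2,e_3$, the unit sphere is $S^2$, and $\|\cdot\|$ is the operator norm. We write $y_\times z=y\times z$ and, for $u\in S^2$, $\pi_u\triangleq I-uu^T$.\\
$\bullet\,$ For $Q\in\SO$, the vector $\psi(Q)$ is defined by $\psi(Q)_\times=(Q-Q^T)/2$. If $Q$ is the rotation of angle $\vartheta$ about $n\in S^2$, then $\psi(Q)=n\sin\vartheta$.\\
$\bullet\,$ With $\angle(\cdot,\cdot)\in[0,\pi]$ the geodesic distance on $S^2$, let
\[
\delta(p,q,u)\triangleq\angle(p,q)+\angle(q,u)-\angle(p,u)\ \ge 0 .
\]
This quantity vanishes exactly when $q$ lies on a shortest arc from $p$ to $u$, that is, when
\begin{equation}\label{eq:cone}
p=-u\quad\text{or}\quad q=\alpha p+\beta u\ \text{ with }\alpha,\beta\ge0 .
\end{equation}
In that case $\angle(q,u)=\angle(p,u)-\angle(p,q)$, and
\begin{equation}\label{eq:closer}
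\det(p,q,u)=0,\qquad q\ne p\ \Rightarrow\ u^T(q-p)>0 .
\end{equation}

\subsection{System Equations and Measurements}

The inertial frame is the camera frame at the goal. The position $x\in\RR^3$ and the attitude $R\in\SO$ of the camera obey
\begin{equation}\label{eq:sys}
\dot x=Rv,\qquad \dot R=R\omega_\times ,
\end{equation}
where the body-frame velocities $v$ and $\omega$ are the control inputs. The goal is $(x,R)=(0,I)$, and $\vartheta\in[0,\pi]$ denotes the rotation angle of $R$.

A \emph{scene} consists of $N$ fixed landmarks $P_i\in\RR^3\setminus\{0\}$. The camera is calibrated, so that image points are bearings in $S^2$. The controller knows the \emph{reference image} $a=(a_1,\dots,a_N)$, with $a_i\triangleq P_i/|P_i|$. It knows nothing about the distances $|P_i|$.

The \emph{current image} is $b=(b_1,\dots,b_N)\in(S^2)^N$. The bearing $b_i$ is \emph{correct} if
\begin{equation}\label{eq:meas}
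|P_i-x|\,b_i=R^T(P_i-x).
\end{equation}
An integer $f\ge0$ bounds the number of wrong bearings, the classical problem being $f=0$. Let $\M(x,R)$ be the set of images with at least $N-f$ correct bearings. The graph of $\M$ is closed. A \emph{solution} of the closed loop is a locally absolutely continuous curve that satisfies \eqref{eq:sys} almost everywhere, the inputs being computed from some measurable $b(t)\in\M(x(t),R(t))$. The wrong bearings and their indices may thus vary arbitrarily with time.

A set of indices $S$ is called \emph{rich} if no nonzero cubic form on $\RR^3$ vanishes at all $a_i$, $i\in S$. No nonzero linear or quadratic form does so either.

\begin{assum}\label{as:rich}
One has $N\ge10+5f$, and every set of $N-5f$ indices is rich.
\end{assum}

For $f=0$, this says that the $N\times10$ matrix of the cubic monomials of the $a_i$ has rank ten. When $N\ge10+5f$, the assumption holds for all reference images outside a proper algebraic subset. It puts no restriction on the depths.

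\section{Controller Design}

\subsection{Invariant Controller Design}

We look for continuous maps $v(b)$ and $\omega(b)$, depending only on $a$ and $f$, that achieve for every scene:
\begin{enumerate}[O.1)]
\item almost global asymptotic stability of $(0,I)$;
\item $\frac{d}{dt}|x|<0$ whenever $x\ne0$, with $\vartheta$ nonincreasing;
\item position dynamics that do not involve the attitude.
\end{enumerate}
The word ``almost'' cannot be removed from O.1, because of the topology of $\SO$ \cite{bb00}.

A pair $(Q,u)\in\SO\times S^2$ is viewed as a hypothesis on $R^T$ and on the direction of the goal in the camera frame. It \emph{explains $b$ on $S$} if $\delta(Qa_i,b_i,u)=0$ for all $i\in S$. By \eqref{eq:cone}, this is the epipolar constraint together with the positivity of the depths, limit cases included. The residual of a hypothesis is the trimmed sum (in the sense of \cite{rou84})
\[
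D(b,Q,u)\triangleq\min_{|S|=N-f}\ \sum_{i\in S}\delta(Qa_i,b_i,u).
\]
Each direction $w\in S^2$ receives as its weight the least residual among the hypotheses under which it makes no progress:
\begin{align*}
h_v(b,w)&\triangleq\min\{D(b,Q,u):\ w^Tu\le0\},\\
h_\omega(b,w)&\triangleq\min\{D(b,Q,u):\ w^T\psi(Q)\le0\}.
\end{align*}
Both minima are taken over nonempty compact subsets of $\SO\times S^2$. With arbitrary gains $k_v,k_\omega>0$, and $dw$ the area measure, the proposed controller is
\begin{equation}\label{eq:law}
\left\{
\begin{aligned}
v(b)&\triangleq k_v\int_{S^2}h_v(b,w)\,w\,dw,\\
\omega(b)&\triangleq k_\omega\int_{S^2}h_\omega(b,w)\,w\,dw .
\end{aligned}\right.
\end{equation}
Voting among directions of motion was used for homing in \cite{lb09}, and angular residuals were minimized over all relative poses, for estimation, in \cite{hk09}. The use of rotation invariance to split off an autonomous subsystem, as in the next lemma, is known in observer design \cite{bmr08,hmh14} and in visual servoing \cite{smm20}.

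\begin{lem}\label{le:basic}
Controller \eqref{eq:law} has the following properties.
\begin{enumerate}
\item The maps $h_v,h_\omega,v,\omega$ are bounded and Lipschitz.
\item The position satisfies the autonomous dynamics
\begin{equation}\label{eq:pos}
\dot x=v(\bar b),\qquad \bar b\triangleq(Rb_1,\dots,Rb_N)\in\M(x,I).
\end{equation}
\item Let $b\in\M(x,R)$. Then $x^TRv(b)\le0$, strictly if $x\ne0$ and $h_v(b,\cdot)\not\equiv0$. Likewise $\psi(R^T)^T\omega(b)\ge0$, strictly if $h_\omega(b,\cdot)\not\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $D$ is bounded and Lipschitz in all its arguments. Given $w,w'\in S^2$, take $U\in\SO$ with $Uw=w'$ and $\|U-I\|=|w-w'|$. The maps $(Q,u)\mapsto(Q,Uu)$ and $(Q,u)\mapsto(UQU^T,u)$ carry the two constraint sets for $w$ onto those for $w'$, and they move points by at most $2|w-w'|$. Property 1 follows.

For $U\in\SO$ one has $D(Ub,UQ,Uu)=D(b,Q,u)$. Hence $h_v(Ub,Uw)=h_v(b,w)$ and $v(Ub)=Uv(b)$. The choice $U=R$ gives Property 2.

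Define $u^\star\triangleq-R^Tx/|x|$ if $x\neq0$, and let $u^\star\in S^2$ be arbitrary if $x=0$. Equation \eqref{eq:meas} reads
\[
|P_i-x|\,b_i=|P_i|\,R^Ta_i+|x|\,u^\star .
\]
By \eqref{eq:cone}, the pair $(R^T,u^\star)$ explains all the correct bearings, even if $x=P_i$. Therefore
\begin{equation}\label{eq:true}
D(b,R^T,u^\star)=0 .
\end{equation}
The continuous nonnegative function $h_v(b,\cdot)$ thus vanishes wherever $w^Tu^\star\le0$. Similarly, $h_\omega(b,\cdot)$ vanishes wherever $w^T\psi(R^T)\le0$. Integration gives Property 3.
\end{proof}

Objective O.3 is therefore met, and neither error can increase. It remains to show that the weights do not vanish identically before the goal is reached.

\subsection{Geometry of Ambiguous Views}

\begin{lem}\label{le:prop}
Let $Q\in\SO$, $u\in S^2$ and $H\in\RR^{3\times3}$ satisfy $\det(u,Qy,Hy)=0$ for all $y\in\RR^3$. Then there is $\mu\in\RR$ such that $\pi_uH=\mu\,\pi_uQ$. Equivalently, $H^T=\mu Q^T$ on the plane $u^\perp$.
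\end{lem}
\begin{proof}
Set $A=\pi_uQ$ and $B=\pi_uH$. Then $Ay\times By=0$, so that $By=\mu(y)Ay$ whenever $Ay\ne0$. If $Ay$ and $Az$ are independent, evaluation at $y+z$ gives $\mu(y)=\mu(z)$. If they are nonzero and dependent, the same conclusion follows by comparing both with a third vector, since $A$ has rank two. Hence $\mu$ is constant, and $B=\mu A$ by density.
\end{proof}

\begin{lem}\label{le:opp}
Let $S$ be rich. If $(Q_1,u)$ and $(Q_2,-u)$ both explain $b$ on $S$, then $Q_1=Q_2$ and $b_i=Q_1a_i$ for all $i\in S$.
\end{lem}
\begin{proof}
Consider an index $i\in S$ for which neither $Q_1a_i$ nor $Q_2a_i$ equals $\pm u$. Such an index exists by richness. By \eqref{eq:cone},
\[
b_i=\alpha Q_1a_i+\beta u=\alpha'Q_2a_i-\beta'u
\]
with nonnegative coefficients, and $\alpha\pi_uQ_1a_i=\alpha'\pi_uQ_2a_i$. If one of $\alpha,\alpha'$ were zero, both would be, and $b_i=\beta u=-\beta'u$ would vanish. The two projections are thus positively proportional.

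Consequently the quadratic form $\det(u,Q_1y,Q_2y)$ vanishes at these $a_i$. It vanishes trivially at the other $a_i$, $i\in S$, so it is zero. Lemma~\ref{le:prop} gives $Q_2^T=\mu Q_1^T$ on $u^\perp$. Here $|\mu|=1$, and $\mu>0$ by the first paragraph. Two rotations that agree on a plane are equal, so $Q_1=Q_2$. Finally, \eqref{eq:closer} applied to both $u$ and $-u$ forces $b_i=Q_1a_i$ on $S$.
\end{proof}

The next result is the core of the paper. Linear systems of epipolar matrices are the classical tool for describing ambiguous views \cite{may93,bra21}. We use them to control the \emph{oriented} directions of translation.

\begin{propo}\label{pr:hemi} (Hemisphere property)--
Let $S$ be rich, and let $(Q_k,u_k)$, $k=1,\dots,m$, explain $b$ on $S$. If $0$ belongs to the convex hull of the $u_k$, then there exists $Q\in\SO$ such that $b_i=Qa_i$ for all $i\in S$.
\end{propo}
\begin{proof}
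Pass to a smallest subfamily such that
\begin{equation}\label{eq:rel}
\textstyle\sum_{k=1}^m\lambda_ku_k=0,\qquad \lambda_k>0 .
\end{equation}
Every linear relation among the $u_k$ is then a multiple of \eqref{eq:rel}. Indeed, adding a suitable multiple of any other relation would cancel some, but not all, of the coefficients and keep the others positive. Hence $2\le m\le4$. The case $m=2$ is Lemma~\ref{le:opp}. From now on $m\in\{3,4\}$, so that the $u_k$ are pairwise linearly independent.

Let $E_k\triangleq u_{k\times}Q_k$, whose range is $u_k^\perp$, and let
\[
\Phi(y)\triangleq E_1y\times E_2y .
\]
By \eqref{eq:closer}, for $i\in S$ all the vectors $E_ka_i$ are orthogonal to $b_i$. The cubic form $\det(E_1y,E_2y,E_ky)$ thus vanishes at these $a_i$, and richness gives
\begin{equation}\label{eq:syz}
\Phi(y)^TE_ky=0\qquad\text{for all $y$ and all $k$.}
\end{equation}
The map $\Phi$ is not zero. To see this, choose $y$ with $E_2y\ne0$ and $u_2^TE_1y\ne0$. Nor is $\Phi$ of the form $q(y)c$ with a constant vector $c\ne0$. Such a $c$ would be orthogonal to the ranges of $E_1$ and $E_2$, hence parallel to both $u_1$ and $u_2$. The greatest common divisor of the three components of $\Phi$ therefore has degree zero or one.

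\smallskip
$\bullet$ \emph{Degree zero.} We show that this case cannot occur. By \eqref{eq:syz}, $E_ky=\alpha_kE_1y+\beta_kE_2y$ for some rational functions $\alpha_k,\beta_k$ of $y$. The products
\[
\alpha_k\Phi=E_ky\times E_2y,\qquad \beta_k\Phi=E_1y\times E_ky
\]
are quadratic polynomial maps. Since the components of $\Phi$ are coprime, $\alpha_k$ and $\beta_k$ are polynomials, hence constants. Thus
\begin{equation}\label{eq:pencil}
E_k=\alpha_kE_1+\beta_kE_2 ,
\end{equation}
and $\alpha_3\beta_3\ne0$ because the ranges of the $E_k$ are distinct.

Suppose $m=3$. Applying $E_3^T$ to \eqref{eq:rel} and using $E_k^Tu_k=0$ gives
\[
\lambda_1\beta_3E_2^Tu_1+\lambda_2\alpha_3E_1^Tu_2=0 .
\]
The nonzero linear forms $u_1^TE_2y$ and $u_2^TE_1y$ are therefore proportional. On their common kernel, $E_1y$ and $E_2y$ are both orthogonal to $u_1$ and $u_2$, so that $\Phi(y)=0$. Hence $\Phi$ has a linear factor, a contradiction.

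Suppose $m=4$. The cofactor matrix of $\alpha E_1+\beta E_2$ is homogeneous of degree two in $(\alpha,\beta)$, so it ranges in a space of dimension at most three. The cofactor matrix of $E_k$ is $u_k(Q_k^Tu_k)^T$. By \eqref{eq:pencil}, there is a nontrivial relation
\[
\textstyle\sum_{k=1}^4\gamma_k\,u_k(Q_k^Tu_k)^T=0 .
\]
Each of its columns is a multiple of \eqref{eq:rel}, whence $\gamma_kQ_k^Tu_k=\lambda_kz$ for one vector $z\ne0$. With $e=z/|z|$, we get $E_ke=0$ and $E_k^TE_k=\pi_e$ for all $k$. Let $M\triangleq E_1^TE_2$. Expanding $E_3^TE_3$ by \eqref{eq:pencil} shows that $M+M^T$ is a multiple of $\pi_e$, and $Me=M^Te=0$. On the plane $e^\perp$, $M$ is thus a scalar plus a skew-symmetric map, so its singular values are of the form $(s,s,0)$. But $M=-Q_1^Tu_{1\times}u_{2\times}Q_2$ has singular values $(1,|u_1^Tu_2|,0)$, with $|u_1^Tu_2|<1$. This is again a contradiction.

\smallskip
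$\bullet$ \emph{Degree one.} Write $\Phi(y)=\ell(y)Hy$, with a nonzero linear form $\ell$ and a nonzero matrix $H$. By \eqref{eq:syz}, $\det(u_k,Q_ky,Hy)\equiv0$. Lemma~\ref{le:prop} gives
\begin{equation}\label{eq:mu}
\pi_{u_k}H=\mu_k\pi_{u_k}Q_k,\qquad H^T=\mu_kQ_k^T\ \text{ on }u_k^\perp .
\end{equation}
Thus $|H^Ty|=|\mu_k||y|$ on $u_k^\perp$. Any two of these planes share a line, so $|\mu_k|$ does not depend on $k$. It is not zero, since $H\ne0$, and we scale $H$ to make it one. The quadratic form $|H^Ty|^2-|y|^2$ then vanishes on three distinct planes, so $H$ is orthogonal. After a change of sign, $H\in\SO$. Now \eqref{eq:mu} means that
\begin{equation}\label{eq:twist}
Q_k=\begin{cases}H&\text{if }\mu_k=1,\\ (2u_ku_k^T-I)H&\text{if }\mu_k=-1.\end{cases}
\end{equation}

A union of three planes is the zero set of a cubic form. Hence there is $j\in S$ such that $c\triangleq Ha_j$ lies in none of
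\[
\operatorname{span}(u_1,u_2),\quad \operatorname{span}(u_{m-1},u_m),\quad u_1^\perp .
\]
In particular $\pi_{u_k}Q_ka_j=\mu_k\pi_{u_k}c\ne0$ for all $k$. The vector $b_j$ is orthogonal to $E_ka_j=\mu_k\,u_k\times c$, and these vectors are independent for $k=1,2$. So $b_j=\sigma c$ with $\sigma=\pm1$. By \eqref{eq:cone},
\[
\sigma c=\alpha'_kQ_ka_j+\beta'_ku_k,\qquad\alpha'_k,\beta'_k\ge0 .
\]
Projecting on $u_k^\perp$ gives $\alpha'_k=1$ and $\mu_k=\sigma$ for every $k$. If $\sigma=-1$, then \eqref{eq:twist} gives $2u_k^Tc=-\beta'_k\le0$ for every $k$. Since $u_1^Tc\neq0$, this contradicts \eqref{eq:rel}. Hence $\sigma=1$, and all the $Q_k$ equal $H$.

Finally, if $b_i\ne Ha_i$ for some $i\in S$, then \eqref{eq:closer} gives $u_k^T(b_i-Ha_i)>0$ for every $k$, which contradicts \eqref{eq:rel}. The statement holds with $Q=H$.
\end{proof}

\subsection{Reduction to Position Control}

\begin{propo}\label{pr:pos} (Position dynamics)--
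Under Assumption~\ref{as:rich}, for every scene and all $0<\varepsilon<L$, there is $\nu>0$ such that the solutions of \eqref{eq:pos} satisfy
\begin{equation}\label{eq:rate}
\tfrac{d}{dt}|x|\le-\nu\qquad\text{whenever }\varepsilon\le|x|\le L .
\end{equation}
The point $x=0$ is globally asymptotically stable for \eqref{eq:pos}.
\end{propo}
\begin{proof}
Fix $x\ne0$ and $b\in\M(x,I)$. The set
\[
T\triangleq\{u\in S^2:\ D(b,Q,u)=0\text{ for some }Q\in\SO\}
\]
is compact and contains $u^\star$. Suppose that $0$ lies in its convex hull. By Carath\'eodory's theorem, $0$ lies in the convex hull of at most four elements of $T$. Each of the corresponding hypotheses explains $b$ outside at most $f$ indices. Remove these indices and those of the wrong bearings. The remaining set $S$ has at least $N-5f$ elements, so it is rich.

By Proposition~\ref{pr:hemi}, $b_i=Qa_i$ on $S$ for some rotation $Q$. Then $(I,u^\star)$ and $(Q,-u^\star)$ both explain $b$ on $S$, and Lemma~\ref{le:opp} gives $b_i=a_i$ on $S$. By \eqref{eq:meas}, every $a_i$ with $i\in S$ is parallel to $x$, which contradicts richness.

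Hence some $w\in S^2$ satisfies $w^Tu>0$ on $T$. The minimum that defines $h_v(b,w)$ is attained at a pair with $u\notin T$, so it is positive. Lemma~\ref{le:basic} now gives $x^Tv(b)<0$.

The continuous function $x^Tv(b)/|x|$ is therefore negative on the compact set $\{(x,b):\varepsilon\le|x|\le L,\ b\in\M(x,I)\}$, which proves \eqref{eq:rate}. Since $|x|$ is nonincreasing, the last statement follows.
\end{proof}

\subsection{Stability Analysis for the Full Pose}

\begin{theo}\label{th:main} (Almost global stability)--
Consider System \eqref{eq:sys} with Controller \eqref{eq:law}, under Assumption~\ref{as:rich}. For every scene, the following properties hold along all solutions:
\begin{enumerate}
\item The distance $|x|$ has a negative derivative while $x\ne0$, and it converges to zero.
\item The angle $\vartheta$ is nonincreasing. It converges to zero if $\vartheta(0)<\pi$, and it is constant if $\vartheta(0)=\pi$.
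\item The equilibrium $(0,I)$ is asymptotically stable. Its domain of attraction is $\RR^3\times\{\vartheta<\pi\}$, which is open, dense and of full measure.
\end{enumerate}
\end{theo}
\begin{proof}
Property 1 is Proposition~\ref{pr:pos}. Let $V\triangleq3-\tr R=2(1-\cos\vartheta)$. By \eqref{eq:sys} and Lemma~\ref{le:basic},
\begin{equation}\label{eq:Vdot}
\dot V=-2\,\psi(R^T)^T\omega(b)\le0 .
\end{equation}
We claim that this inequality is strict when $x=0$ and $0<V<4$. In that case $b_i=R^Ta_i$ for the correct bearings. If $D(b,Q,u)=0$, then $(Q,u)$ and $(R^T,-u)$ both explain $b$ on a set of at least $N-2f$ indices, and Lemma~\ref{le:opp} gives $Q=R^T$. Hence $h_\omega(b,w)>0$ whenever $w^T\psi(R^T)>0$. Since $\psi(R^T)\ne0$, the claim follows from Lemma~\ref{le:basic}.

The graph of $\M$ is closed and $\omega$ is continuous. By compactness, for all $0<\varepsilon<L<4$ there are $\rho,\nu>0$ such that
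\begin{equation}\label{eq:rateV}
\dot V\le-\nu\qquad\text{whenever }|x|\le\rho,\ \ \varepsilon\le V\le L .
\end{equation}
As $x\to0$ and $V$ is nonincreasing, $V\to0$ if $V(0)<4$.

To treat $\vartheta(0)=\pi$, let $Q$ be a half-turn nearest to $R^T$. Since $\psi(Q)=0$, the pair $(Q,u^\star)$ is admissible in $h_\omega(b,w)$ for every $w$. By \eqref{eq:true} and the Lipschitz continuity of $D$, there is a constant $K$ with $|\dot\vartheta|\le|\omega|\le K(\pi-\vartheta)$. Gronwall's lemma gives $\vartheta\equiv\pi$. This proves Property 2. Property 3 follows from the first two.
\end{proof}

\smallskip
\noindent{\bf Remarks:}

1) Solutions exist for all positive times. Let the wrong bearings and their indices be given measurable functions of time. The closed-loop vector field is bounded, and it is locally Lipschitz in $(x,R)$ away from the landmarks. The solution is thus unique as long as it meets no landmark, which is always the case if $|x(0)|<\min_i|P_i|$. Suppose that it reaches $P_j$. By \eqref{eq:rate}, the solutions issued at that time from $(1-1/n)P_j$, with $n$ large, move away from the sphere $|x|=|P_j|$ at a common rate and meet no landmark during a common time. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution leaving $P_j$. Each landmark is met at most once, and Theorem~\ref{th:main} covers every continuation.

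2) The stability is robust. Fix a scene, a compact subset of the domain of attraction, and a neighborhood of the goal. Sufficiently small errors on $(v,\omega)$ preserve \eqref{eq:rate} and \eqref{eq:rateV} with $\nu/2$ in place of $\nu$. They also change $V$ arbitrarily little during the bounded time that $x$ needs to enter the ball $|x|\le\rho$. The solutions issued from the compact set therefore end up in the neighborhood. By the Lipschitz property, this covers small noise on all the measured bearings. It also covers the replacement of the minima and integrals in \eqref{eq:law} by sufficiently fine grids.

3) Proposition~\ref{pr:pos} holds for any angular velocity. The rotation may thus be used for another purpose during the approach, such as pointing the camera at the scene, with no effect on the convergence of the position.

\smallskip
A rate of convergence is now obtained under a generic condition on the scene. The controller is unchanged.

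\begin{assum}\label{as:quad}
No nonzero polynomial of degree at most two vanishes at the origin and at $N-2f$ of the landmarks.
\end{assum}

\begin{lem}\label{le:bound}
Under Assumptions~\ref{as:rich} and \ref{as:quad}, there are $\rho,\kappa>0$ with the following property. For $|x|\le\rho$, $b\in\M(x,R)$ and any hypothesis $(Q,u)$, set
\begin{align*}
s&\triangleq\|Q-R^T\|+|x|,\\
r&\triangleq\|Q-R^T\|+\big|\,|x|u+R^Tx\,\big| .
\end{align*}
If $r\ge s/2$, then $D(b,Q,u)\ge\kappa s$.
\end{lem}
\begin{proof}
By invariance we may take $R=I$. If the statement is false, there is a sequence $(x_n,b_n,Q_n,u_n)$ with $x_n\to0$, $r_n\ge s_n/2$ and $D(b_n,Q_n,u_n)<s_n/n$. In particular $s_n>0$. We pass to subsequences freely. Then $(Q_n,u_n)\to(Q,u)$, and there is a fixed set $S$ of at least $N-2f$ indices on which the bearings are correct and
\begin{equation}\label{eq:small}
\delta(Q_na_i,b_{n,i},u_n)=o(s_n).
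\end{equation}
Both $(Q,u)$ and $(I,-u)$ explain the image $a$ on $S$. By Lemma~\ref{le:opp}, $Q=I$, so that $s_n\to0$. We may assume that $x_n/s_n\to\xi$ and $(Q_n-I)/s_n\to\theta_\times$, with $|\xi|+|\theta|=1$. For $i\in S$,
\[
\frac{b_{n,i}-Q_na_i}{s_n}\ \to\ y_i\triangleq-\frac{\pi_{a_i}\xi}{|P_i|}-\theta\times a_i .
\]
If $a_i\ne\pm u$, the function $\angle$ is smooth near $(a_i,u)$, and \eqref{eq:small} yields
\[
|y_i|-y_i^T\pi_{a_i}u/|\pi_{a_i}u|=0 .
\]
So $y_i$ is a nonnegative multiple of $\pi_{a_i}u$ for these indices. In all cases $\det(u,a_i,y_i)=0$. This says that the polynomial $P\mapsto\det(u,P,\xi+\theta\times P)$ vanishes at every $P_i$, $i\in S$. It also vanishes at the origin, so it is zero by Assumption~\ref{as:quad}.

Its quadratic part $(u^T\theta)|P|^2-(u^TP)(\theta^TP)$ has trace $2u^T\theta$. Hence $u^T\theta=0$, and then $\theta=0$. Its linear part gives $\xi=\pm u$, and the sign condition on the $y_i$ gives $\xi=-u$. Therefore $r_n/s_n\to0$, a contradiction.
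\end{proof}

\begin{theo}\label{th:exp} (Exponential convergence)--
Under Assumptions~\ref{as:rich} and \ref{as:quad}, the equilibrium $(0,I)$ is locally exponentially stable, and every solution with $\vartheta(0)<\pi$ converges to it exponentially.
\end{theo}
\begin{proof}
By Theorem~\ref{th:main} we may assume $|x|\le\rho$, with $\rho$ given by Lemma~\ref{le:bound}. For $n\in S^2$, the integral of $n^Tw$ over the cap $\angle(w,n)\le\pi/6$ equals $\pi/4$.

Let $x\ne0$ and $\angle(w,u^\star)\le\pi/6$. If $w^Tu\le0$, then $|u-u^\star|\ge1$, so $r\ge s$. Lemma~\ref{le:bound} gives $h_v(b,w)\ge\kappa|x|$. The other directions contribute nonnegatively to $u^{\star T}v$, so
\begin{equation}\label{eq:expx}
\tfrac{d}{dt}|x|=-u^{\star T}v\le-\tfrac{\pi}{4}k_v\kappa|x| .
\end{equation}

Let $0<\vartheta<\pi$ and $\psi(R^T)=n\sin\vartheta$. By \eqref{eq:Vdot}, $\dot\vartheta=-n^T\omega\le0$. Suppose that $\sin\vartheta\ge2|x|$ and $\angle(w,n)\le\pi/6$. If $w^T\psi(Q)\le0$, then
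\[
\|Q-R^T\|\ge|\psi(Q)-\psi(R^T)|\ge\tfrac12\sin\vartheta\ge|x| .
\]
So $r\ge s/2$, and $h_\omega(b,w)\ge\frac{\kappa}{2}\sin\vartheta$. Whether or not $\sin\vartheta\ge2|x|$, we obtain
\begin{equation}\label{eq:expR}
\dot\vartheta\le-\tfrac{\pi}{8}k_\omega\kappa\,(\sin\vartheta-2|x|).
\end{equation}
On any interval $(0,\vartheta_0]$ with $\vartheta_0<\pi$, the ratio $\sin\vartheta/\vartheta$ has a positive lower bound. Both statements then follow from \eqref{eq:expx} and \eqref{eq:expR} by comparison with a stable triangular linear system.
\end{proof}

\section{Minimal Number of Points}

Let $f=0$. By Theorem~\ref{th:main}, objectives O.1--O.3 can be met for a generic reference image of ten points. We now show that no other controller can do so with fewer points.

\begin{theo}\label{th:nine} (Nine points)--
For each $N\le9$, there is a nonempty open set of reference images in $(S^2)^N$ with the following property. No map $v:(S^2)^N\to\RR^3$, continuous or not, gives $\frac{d}{dt}|x|<0$ for all scenes and all poses with $x\ne0$.
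\end{theo}
\begin{proof}
We construct three scenes and poses that give the same two images, and whose goal directions satisfy $\sum_k\lambda_ku_k=0$ with $\lambda_k>0$. No vector $v$ can then satisfy $u_k^Tv>0$ for all $k$. Points can be deleted from such an example, so we take $N=9$.

$\bullet$ \emph{A family of cubics.} Let $\mathcal Z$ be the connected analytic manifold of triples $z=(c_k,d_k)_{k=1,2,3}$, where $c_k\in S^2$ and $d_k\in c_k^\perp$. Define the cubic form
\[
C_z(y)\triangleq\sum_{k=1}^3(d_k^Ty)\prod_{j\ne k}(c_j^Ty).
\]
The map $z\mapsto C_z$ is a submersion at the point $c_k=e_k$, $(d_1,d_2,d_3)=(e_2,e_3,e_1)$. Indeed, write $y=(X,Y,Z)$. Variations of the $d_k$ alone give the six monomials of the type $X^2Y$. The tangent vectors $(\dot c_1,\dot d_1)=(e_2,-e_1)$ and $(\dot c_1,\dot d_1)=(e_3,0)$ give
\[
-XYZ+YZ^2+XY^2\qquad\text{and}\qquad Z^3+XYZ .
\]
This yields $XYZ$ and $Z^3$, and cyclic symmetry yields $X^3$ and $Y^3$. By analyticity, the map is a submersion on a dense subset of $\mathcal Z$.

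$\bullet$ \emph{Three interpretations.} Take three unit vectors $u_k^0\in e_3^\perp$ with zero sum, and define $z^0$ by
\[
c_k^0=(e_3+u_k^0)/\sqrt2,\qquad d_k^0=e_3\times u_k^0 .
\]
For $z$ near $z^0$, the numbers $\lambda_k\triangleq|d_k|$ are the sides of a nearly equilateral triangle. There are thus unit vectors $u_k\in e_3^\perp$, continuous in $z$ and equal to $u_k^0$ at $z^0$, with $\sum_k\lambda_ku_k=0$. Set $n_k=e_3\times u_k$, and let $Q_k$ be the rotation such that $Q_kc_k=e_3$ and $Q_kd_k=\lambda_kn_k$.

Let $y\in S^2$ be close to $e_3$, with $C_z(y)=0$. The three numbers $d_k^Ty/c_k^Ty$ have zero sum, as do the vectors $\lambda_kn_k$. So there is a unique $q(y)\in\RR^3$ such that
\[
e_3^Tq(y)=1,\qquad \lambda_kn_k^Tq(y)=d_k^Ty/c_k^Ty\quad(k=1,2,3).
\]
The vectors $q(y)$ and $Q_ky/c_k^Ty$ have the same components along $e_3$ and $n_k$. Hence
\begin{equation}\label{eq:three}
q(y)=Q_ky/c_k^Ty+\beta_k(y)\,u_k .
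\end{equation}
At $(z,y)=(z^0,e_3)$ one has $q=e_3$ and $Q_ky/c_k^Ty=e_3-u_k^0$, so $\beta_k=1$. There are therefore open neighborhoods $\mathcal U$ of $z^0$ and $\mathcal W$ of $e_3$ on which $c_k^Ty>0$ and $\beta_k(y)>0$.

Suppose that all the $a_i$ lie in $\mathcal W\cap\{C_z=0\}$ for one $z\in\mathcal U$. For $k=1,2,3$, consider the scene and the pose
\[
P_i=\frac{a_i}{\beta_k(a_i)\,c_k^Ta_i},\qquad R=Q_k^T,\qquad x=-Q_k^Tu_k .
\]
By \eqref{eq:three}, $R^T(P_i-x)=q(a_i)/\beta_k(a_i)$. The current image is thus the same for the three values of $k$, and the goal direction is $u_k$, as required.

$\bullet$ \emph{Openness.} On the plane $(d_1^0)^\perp$ one has $c_2^{0T}y=c_3^{0T}y$ and $(d_2^0+d_3^0)^Ty=0$, so $C_{z^0}$ vanishes there. By symmetry it vanishes on the three planes $(d_k^0)^\perp$. Since $C_{z^0}(d_1^0)=-3/8$, it is a nonzero multiple of $\prod_k d_k^{0T}y$, which defines three distinct projective lines through $e_3$.

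Choose nine projectively distinct points of $\mathcal W\setminus\{\pm e_3\}$, with four on the first line, three on the second and two on the third. A cubic through them must contain the first line, then the second, then the third. The $9\times10$ matrix of their cubic monomials therefore has rank nine.

These nine points are smooth points of $\{C_{z^0}=0\}$. Take $z^1\in\mathcal U$ close to $z^0$, at which $z\mapsto C_z$ is a submersion. By the implicit function theorem, there are nine nearby points $a_i^1\in\mathcal W$ on $\{C_{z^1}=0\}$, and their matrix still has rank nine. Every reference image close to $(a_i^1)$ then lies on a cubic close to $C_{z^1}$. By the submersion property, this cubic equals $C_z$ for some $z\in\mathcal U$, and the preceding construction applies.
\end{proof}

\section{Conclusion}

Visual servoing from two images of an unknown scene has been shown to admit a memoryless Lipschitz solution that is almost globally asymptotically stable. The guarantee covers planar scenes and critical quadrics, for which the pose cannot always be recovered, and it survives a bounded number of wrong matches. It follows from the hemisphere property of the interpretations of two calibrated views, for which ten generic points are necessary and sufficient.

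The results concern a velocity-controlled camera, and field-of-view constraints are not enforced. The controller involves minimizations over a five-dimensional set, and its real-time implementation has not been studied. Theorem~\ref{th:nine} does not exclude that fewer points suffice if the distance to the goal is not required to decrease strictly.

\begin{thebibliography}{99}

\bibitem{hafez26}
A.~H. Abdul Hafez.
\newblock Convergence of hybrid visual servoing as a gradient flow: Weight thresholds and certified regions of attraction.
\newblock arXiv:2611.39273, 2026.

\bibitem{brs99}
R.~Basri, E.~Rivlin, and I.~Shimshoni.
\newblock Visual homing: Surfing on the epipoles.
\newblock {\em Int. Journal of Computer Vision}, 33(2), 1999.

\bibitem{bm06}
S.~Benhimane and E.~Malis.
\newblock Homography-based 2D visual servoing.
\newblock In {\em IEEE Int. Conf. on Robotics and Automation}, 2006.

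\bibitem{bb00}
S.~P. Bhat and D.~S. Bernstein.
\newblock A topological obstruction to continuous global stabilization of rotational motion and the unwinding phenomenon.
\newblock {\em Systems \& Control Letters}, 39(1):63--70, 2000.

\bibitem{bmr08}
S.~Bonnabel, P.~Martin, and P.~Rouchon.
\newblock Symmetry-preserving observers.
\newblock {\em IEEE Trans. on Automatic Control}, 53(11):2514--2526, 2008.

\bibitem{bra21}
M.~Br{\aa}telund.
\newblock Critical configurations for two projective views, a new approach.
\newblock arXiv:2112.05074, 2021.

\bibitem{cha98}
F.~Chaumette.
\newblock Potential problems of stability and convergence in image-based and position-based visual servoing.
\newblock In {\em The Confluence of Vision and Control}, LNCIS 237, pages 66--78. Springer, 1998.

\bibitem{ch06}
F.~Chaumette and S.~Hutchinson.
\newblock Visual servo control, part I: Basic approaches.
\newblock {\em IEEE Robotics and Automation Magazine}, 13(4):82--90, 2006.

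\bibitem{col24}
A.~Colotti, J.~Garc\'ia Font\'an, A.~Goldsztejn, S.~Briot, F.~Chaumette, O.~Kermorgant, and M.~Safey El Din.
\newblock Determination of all stable and unstable equilibria for image-point-based visual servoing.
\newblock {\em IEEE Trans. on Robotics}, 40, 2024.

\bibitem{cwk02}
N.~J. Cowan, J.~D. Weingarten, and D.~E. Koditschek.
\newblock Visual servoing via navigation functions.
\newblock {\em IEEE Trans. on Robotics and Automation}, 18(4):521--533, 2002.

\bibitem{csha11}
R.~Cunha, C.~Silvestre, J.~Hespanha, and A.~P. Aguiar.
\newblock Vision-based control for rigid body stabilization.
\newblock {\em Automatica}, 47(5), 2011.

\bibitem{hk09}
R.~Hartley and F.~Kahl.
\newblock Global optimization through rotation space search.
\newblock {\em Int. Journal of Computer Vision}, 82(1), 2009.

\bibitem{hmh14}
M.-D. Hua, P.~Martin, and T.~Hamel.
\newblock Velocity-aided attitude estimation for accelerated rigid bodies.
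\newblock arXiv:1411.3953, 2014.

\bibitem{lb09}
J.~Lim and N.~Barnes.
\newblock Robust visual homing with landmark angles.
\newblock In {\em Robotics: Science and Systems}, 2009.

\bibitem{mcb99}
E.~Malis, F.~Chaumette, and S.~Boudet.
\newblock 2 1/2 D visual servoing.
\newblock {\em IEEE Trans. on Robotics and Automation}, 15(2):238--250, 1999.

\bibitem{mv07}
E.~Malis and M.~Vargas.
\newblock Deeper understanding of the homography decomposition for vision-based control.
\newblock Research Report 6303, INRIA, 2007.

\bibitem{may93}
S.~Maybank.
\newblock {\em Theory of Reconstruction from Image Motion}.
\newblock Springer, 1993.

\bibitem{neg90}
S.~Negahdaripour.
\newblock Multiple interpretations of the shape and motion of objects from two perspective images.
\newblock {\em IEEE Trans. on Pattern Analysis and Machine Intelligence}, 12(11), 1990.

\bibitem{pmm17}
H.~de Plinval, P.~Morin, and P.~Mouyon.
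\newblock Stabilization of a class of underactuated vehicles with uncertain position measurements and application to visual servoing.
\newblock {\em Automatica}, 77, 2017.

\bibitem{rou84}
P.~J. Rousseeuw.
\newblock Least median of squares regression.
\newblock {\em Journal of the American Statistical Association}, 79(388):871--880, 1984.

\bibitem{sm12}
G.~Silveira and E.~Malis.
\newblock Direct visual servoing: Vision-based estimation and control using only nonmetric information.
\newblock {\em IEEE Trans. on Robotics}, 28(4):974--980, 2012.

\bibitem{smm20}
G.~Silveira, L.~Mirisola, and P.~Morin.
\newblock Decoupled intensity-based nonmetric visual servo control.
\newblock {\em IEEE Trans. on Control Systems Technology}, 28(2):566--573, 2020.

\bibitem{to00}
C.~J. Taylor and J.~P. Ostrowski.
\newblock Robust vision-based pose control.
\newblock In {\em IEEE Int. Conf. on Robotics and Automation}, 2000.

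\bibitem{td14}
R.~Tron and K.~Daniilidis.
\newblock Technical report on optimization-based bearing-only visual homing with applications to a 2-D unicycle model.
\newblock arXiv:1402.3584, 2014.

\end{thebibliography}
\end{document}
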